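\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dimH}{dim_H}
\DeclareMathOperator{\dimb}{dim_B}
\DeclareMathOperator{\dimp}{dim_p}
\DeclareMathOperator{\udimb}{\overline{dim}_B}

\numberwithin{equation}{section}

\newcommand{\ba}{{\bf a}}
\newcommand{\bi}{{\bf i}}
\newcommand{\bj}{{\bf j}}
\newcommand{\R}{\mathbb R}

\begin{document}

\title[Record levels of random code trees]{Record levels and dimensions of
random affine code tree fractals}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof that the dimension of a random affine
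code tree fractal is almost surely determined by the zero of the pressure. The
proof works in every Euclidean space and for every ergodic distribution under
which the first neck level has finite mean.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Falconer \cite{F88} showed that, for almost all translation vectors, the
Hausdorff dimension of a self-affine set in $\R^D$ is the minimum of $D$ and
the zero of a pressure function built from singular values. He required the
norms of the linear parts to be below $\tfrac13$, and Solomyak \cite{S98}
relaxed this to $\tfrac12$. In a code tree fractal the iterated function system
is allowed to change from one vertex of the construction to another, and then
the formula may fail. Motivated by the $V$-variable fractals of Barnsley,
Hutchinson and Stenflo \cite{BHS}, J\"arvenp\"a\"a, J\"arvenp\"a\"a,
K\"aenm\"aki, Koivusalo, Stenflo and Suomala \cite{JJKKSS} introduced random
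code trees with necks, that is, with levels at which all sub code trees agree.
Their main result \cite[Theorem 5.1]{JJKKSS} restores the formula almost surely
in the plane, assuming independence across necks, a tail bound for the first
neck level and a non-parallelism condition.

The obstacle is that the singular value function is only submultiplicative. In
\cite{JJKKSS} it is overcome by tracking the axes of ellipses, and in the higher
dimensional extension by J\"arvenp\"a\"a, J\"arvenp\"a\"a, Li and Stenflo
\cite{JJLS} by a probabilistic Falconer--Sloan condition. J\"arvenp\"a\"a,
J\"arvenp\"a\"a, Wu and Wu \cite{JJWW} then proved that ergodicity and a finite
mean of the first neck level are enough. Theirs is the simplest earlier proof
known to us. It shows that the affinity dimension, defined by a net measure, is
almost surely constant, and identifies it with the dimension defined by a second
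net measure adapted to the necks. It then selects covers of bounded depth by
Egorov's theorem, decomposes the tree recursively into such covers and
exceptional pieces, and estimates the result by induction. The passage to
Hausdorff dimension is taken from \cite{JJKKSS} and rests on a Frostman lemma
for net measures.

Here we prove the same dimension formula (Theorem~\ref{main}) with no net
measures and no decomposition of trees. Cut a code tree at some level and
attach to each vertex the sum of the singular value function over the part of
the tree that descends from it. If the largest sum sits at the root for
infinitely many cuts, then submultiplicativity alone provides the measure needed
for the lower bound. To find a sub code tree of this kind, we observe that
removing the levels before the first neck changes the largest sum only if that
sum sits in the removed part. If this almost surely happened for only finitely
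many cuts, then by dominated convergence the pressure could not be positive.

The ingredients have the following origins. The measures in
Lemma~\ref{measure} are those considered in \cite[Section 5]{JJKKSS}.
Proposition~\ref{key} is a version for trees of a lemma of Karlsson and Margulis
\cite[Proposition 4.2]{KM} on good times of subadditive cocycles (see also
\cite{GK}), and the device of comparing a maximum with its shift and integrating
comes from Garsia's proof of the maximal ergodic theorem \cite{G}. We prove the
proposition directly. The covering, transversality and energy estimates follow
the method of \cite{F88,S98}, as adapted to code trees in \cite{JJKKSS}, and
Proposition~\ref{pressure} is \cite[Theorem 4.3]{JJKKSS}. These are proved in
full as well. Beyond basic measure theory and standard inequalities for singular
values, we quote only Kingman's theorem and the energy criterion for Hausdorff
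dimension.

Section~\ref{preli} fixes the notation. In section~\ref{det} we define record
levels and bound the dimensions of a single code tree fractal from both sides.
Section~\ref{random} treats random code trees and contains the main step,
Proposition~\ref{key}. The dimension formula is deduced in
section~\ref{dimension}.

\section{Preliminaries}\label{preli}

We work in the setting of \cite{JJKKSS}. Fix $D,M,\mathcal A\in\mathbb N$,
numbers $0<\underline\sigma\le\overline\sigma<1$ and an index set $\Lambda$. To
each $\lambda\in\Lambda$ belong $M_\lambda\in\{1,\dots,M\}$ affine maps of
$\R^D$,
\[
f_i^\lambda(x)=T_i^\lambda x+a_{\kappa(\lambda,i)},\qquad i=1,\dots,M_\lambda.
\]
All singular values of the linear maps $T_i^\lambda$ lie in
$[\underline\sigma,\overline\sigma]$. The translations are taken from the list
$\ba=(a_1,\dots,a_{\mathcal A})\in\R^{D\mathcal A}$, which is regarded as a
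parameter, and for every $\lambda$ the map
$i\mapsto\kappa(\lambda,i)\in\{1,\dots,\mathcal A\}$ is injective. (In
\cite{JJKKSS}, $\kappa(\lambda,i)$ is the equivalence class of $(\lambda,i)$.)
Lebesgue measure on $\R^{D\mathcal A}$ is denoted by
$\mathcal L^{D\mathcal A}$.

A \emph{code tree} is a labelling $\omega\colon\Sigma_*^\omega\to\Lambda$ of a
tree $\Sigma_*^\omega$ of finite words, rooted at the empty word $\emptyset$, in
which the children of a vertex $u$ are $u1,\dots,uM_{\omega(u)}$. The
\emph{sub code tree} $\omega_u$ at a vertex $u$ is given by
$\omega_u(v)=\omega(uv)$. We write $|u|$ for the length of $u$,
$\Sigma_k^\omega$ for the set of vertices of length $k$, and
$\Sigma^\omega\subset\{1,\dots,M\}^{\mathbb N}$ for the compact set of infinite
paths. The first $k$ letters of $\bi\in\Sigma^\omega$ form the word $\bi_k$, and
the cylinder $[u]$ is the open and closed set of paths beginning with $u$.

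For a vertex $u=i_1\cdots i_k$, put
\[
f_u^\omega=f_{i_1}^{\omega(\emptyset)}\circ f_{i_2}^{\omega(i_1)}\circ\dots\circ
  f_{i_k}^{\omega(i_1\cdots i_{k-1})},
\]
with $f_\emptyset^\omega$ the identity, and let $T_u^\omega$ be the linear part
of this map. Thus $T_{uv}^\omega=T_u^\omega T_v^{\omega_u}$. The \emph{code tree
fractal} of $\omega$ is the compact set
$A_\ba^\omega=Z_\ba^\omega(\Sigma^\omega)$, where
\begin{equation}\label{proj}
Z_\ba^\omega(\bi)=\lim_{k\to\infty}f_{\bi_k}^\omega(0)
  =\sum_{k=0}^\infty T_{\bi_k}^\omega a_{\kappa(\omega(\bi_k),i_{k+1})}.
\end{equation}
This expression is linear in $\ba$ and continuous in $(\ba,\bi)$. Since
$Z_\ba^\omega(u\bi)=f_u^\omega(Z_\ba^{\omega_u}(\bi))$, we have
\begin{equation}\label{piece}
Z_\ba^\omega([u])=f_u^\omega(A_\ba^{\omega_u}).
\end{equation}

Let $\sigma_1(T)\ge\dots\ge\sigma_D(T)$ be the singular values of a linear map
$T$ into $\R^D$. They satisfy $\sigma_i(TU)\le\sigma_i(T)\|U\|$, and, for maps
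of $\R^D$ to itself, also $\sigma_i(TU)\ge\sigma_i(T)\sigma_D(U)$. For an
invertible linear map $T$ of $\R^D$ and $0\le\alpha\le D$, the \emph{singular
value function} is
\begin{equation}\label{svf}
\Phi^\alpha(T)=\prod_{i=1}^D\sigma_i(T)^{t_i},\qquad
  t_i=\min\{1,\max\{\alpha-i+1,0\}\}.
\end{equation}
Note that $t_1+\dots+t_D=\alpha$. For $\alpha>D$ we set
$\Phi^\alpha(T)=|\det T|^{\alpha/D}$. Then
$\Phi^\alpha(TU)\le\Phi^\alpha(T)\Phi^\alpha(U)$ for all $\alpha\ge0$; see
\cite{F88}. The singular values of $T_u^\omega$ lie between
$\underline\sigma^{|u|}$ and $\overline\sigma^{|u|}$, so
\begin{equation}\label{slope}
\underline\sigma^{|u|\delta}
  \le\frac{\Phi^{\alpha+\delta}(T_u^\omega)}{\Phi^\alpha(T_u^\omega)}
  \le\overline\sigma^{|u|\delta}\qquad\text{for }\alpha,\delta\ge0.
\end{equation}
In particular, $\underline\sigma^{|u|\alpha}\le\Phi^\alpha(T_u^\omega)
\le\overline\sigma^{|u|\alpha}$.

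Finally, for $k\ge0$ let
\[
S^\omega(k,\alpha)=\sum_{u\in\Sigma_k^\omega}\Phi^\alpha(T_u^\omega).
\]
We have $S^\omega(0,\alpha)=1$ and $S^\omega(k,\alpha)\le M^k$, and
submultiplicativity gives
\begin{equation}\label{split}
S^\omega(j+k,\alpha)
  \le\sum_{u\in\Sigma_j^\omega}\Phi^\alpha(T_u^\omega)S^{\omega_u}(k,\alpha).
\end{equation}

\section{Deterministic code trees and record levels}\label{det}

In this section $\omega$ is an arbitrary code tree. We start with the notion on
which the lower bound is based.

\begin{definition}\label{record}
An integer $k\ge0$ is an \emph{$\alpha$-record level} of $\omega$ if
\[
S^{\omega_v}(k-|v|,\alpha)\le S^\omega(k,\alpha)
  \quad\text{for all vertices $v$ with }|v|\le k.
\]
A code tree with infinitely many $\alpha$-record levels is called
\emph{$\alpha$-dominant}.
\end{definition}

\begin{example}
If all vertices carry the same label, the condition says that
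$S^\omega(j,\alpha)\le S^\omega(k,\alpha)$ for all $j\le k$. Such a code tree is
therefore $\alpha$-dominant whenever the sequence $S^\omega(k,\alpha)$ is
unbounded.
\end{example}

\begin{lemma}\label{measure}
If $\omega$ is $\alpha$-dominant, then $\Sigma^\omega$ carries a Borel
probability measure $\mu$ such that $\mu([v])\le\Phi^\alpha(T_v^\omega)$ for
every vertex $v$.
\end{lemma}

\begin{proof}
For each $\alpha$-record level $k$, take a probability measure $\mu_k$ giving
mass $\Phi^\alpha(T_u^\omega)/S^\omega(k,\alpha)$ to $[u]$ for all
$u\in\Sigma_k^\omega$. If $|v|\le k$, then by submultiplicativity
\[
\mu_k([v])\le\Phi^\alpha(T_v^\omega)\,
  \frac{S^{\omega_v}(k-|v|,\alpha)}{S^\omega(k,\alpha)}
  \le\Phi^\alpha(T_v^\omega).
\]
As cylinders are open and closed, any weak accumulation point of the measures
$\mu_k$ as $k\to\infty$ has the required property.
\end{proof}

Next comes a form of the transversality estimate of Falconer and Solomyak. It is
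the only place where the bound $\overline\sigma<\tfrac12$ enters.

\begin{lemma}\label{transversality}
Let $\overline\sigma<\tfrac12$, $0<\alpha\le D$, $0<\theta<1$ and $\rho>0$.
There is $c<\infty$ such that, whenever $\bi,\bj\in\Sigma^\omega$ are distinct
and $u$ is their longest common initial word,
\[
\int_{B(0,\rho)}\frac{d\mathcal L^{D\mathcal A}(\ba)}
  {|Z_\ba^\omega(\bi)-Z_\ba^\omega(\bj)|^{\theta\alpha}}
  \le\frac{c}{\Phi^\alpha(T_u^\omega)^\theta}.
\]
\end{lemma}

\begin{proof}
Write $\bi=u\bi'$, $\bj=u\bj'$ and $T=T_u^\omega$. Then
$Z_\ba^\omega(\bi)-Z_\ba^\omega(\bj)=TL\ba$, where
$L\ba=Z_\ba^{\omega_u}(\bi')-Z_\ba^{\omega_u}(\bj')$ is linear in $\ba$. The
indices $l=\kappa(\omega(u),i'_1)$ and $l'=\kappa(\omega(u),j'_1)$ are distinct.
For $x\in\R^D$, let $Jx\in\R^{D\mathcal A}$ be the list with $a_l=x$,
$a_{l'}=-x$ and all other entries zero. When $LJx$ is expanded by \eqref{proj},
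the two terms with $k=0$ contribute $2x$. Hence
\[
|LJx|\ge\Bigl(2-2\sum_{k=1}^\infty\overline\sigma^k\Bigr)|x|=2\gamma|x|,
  \quad\text{where }\gamma=\frac{1-2\overline\sigma}{1-\overline\sigma}>0.
\]
So $LJ$ is invertible and $\|J(LJ)^{-1}\|\le1/\gamma$. From
$T=(TL)J(LJ)^{-1}$ we get $\sigma_i(TL)\ge\gamma\sigma_i(T)$ for $i=1,\dots,D$.

By the singular value decomposition of $TL$, there are orthonormal coordinates
$x_1,\dots,x_{D\mathcal A}$ for $\ba$ in which
$|TL\ba|^2=\sum_{i=1}^D\sigma_i(TL)^2x_i^2$. Thus
$|TL\ba|\ge\gamma\sigma_i(T)|x_i|$ for each $i\le D$. Raising these inequalities
to the powers $t_i$ from \eqref{svf} and multiplying, we obtain
\[
|TL\ba|^\alpha\ge\gamma^\alpha\,\Phi^\alpha(T)\prod_{i=1}^D|x_i|^{t_i}.
\]
The claim follows with
$c=\gamma^{-\theta\alpha}\int_{[-\rho,\rho]^{D\mathcal A}}
\prod_{i=1}^D|x_i|^{-\theta t_i}\,dx$, which is finite because $\theta t_i<1$.
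\end{proof}

We write $\dimH$, $\dimp$, $\dimb$ and $\udimb$ for the Hausdorff, packing, box
counting and upper box counting dimensions. The energy criterion
\cite[Theorem 4.13]{Fbook} states that $\dimH(A)\ge s$ if the compact set $A$
carries a probability measure $\nu$ with
$\iint|x-y|^{-s}\,d\nu(x)\,d\nu(y)<\infty$.

\begin{proposition}\label{bounds}
Let $0<\alpha\le D$.
\begin{itemize}
\item[(a)] If $\overline\sigma<\tfrac12$ and $\omega$ is $\alpha$-dominant, then
  $\dimH(A_\ba^\omega)\ge\alpha$ for $\mathcal L^{D\mathcal A}$-almost all
  $\ba$.
\item[(b)] If $\sum_{k=0}^\infty S^\omega(k,\alpha)<\infty$, then
  $\udimb(A_\ba^\omega)\le\alpha$ for all $\ba$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Let $\mu$ be as in Lemma~\ref{measure}. It has no atoms, so
$\mu\times\mu$ vanishes on the diagonal. Sorting the remaining pairs by their
longest common initial word and applying Lemma~\ref{transversality}, we find
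\begin{align*}
\iint\int_{B(0,\rho)}
  &\frac{d\mathcal L^{D\mathcal A}(\ba)\,d\mu(\bi)\,d\mu(\bj)}
  {|Z_\ba^\omega(\bi)-Z_\ba^\omega(\bj)|^{\theta\alpha}}
  \le c\sum_{u\in\Sigma_*^\omega}
  \frac{\mu([u])^2}{\Phi^\alpha(T_u^\omega)^\theta}\\
&\le c\sum_{k=0}^\infty\sum_{u\in\Sigma_k^\omega}
  \mu([u])\,\Phi^\alpha(T_u^\omega)^{1-\theta}
  \le c\sum_{k=0}^\infty\overline\sigma^{k\alpha(1-\theta)}<\infty.
\end{align*}
By Fubini's theorem and the energy criterion, applied to the image of $\mu$
under $Z_\ba^\omega$, we have $\dimH(A_\ba^\omega)\ge\theta\alpha$ for almost
all $\ba\in B(0,\rho)$. Now let $\rho\to\infty$ and $\theta\uparrow1$ along
sequences.

(b) Let $m=\lceil\alpha\rceil$ and $0<r<1$. By \eqref{proj}, the fractals of all
code trees lie in $B(0,R)$, where $R=1+|\ba|/(1-\overline\sigma)$. Stop each
path at the first vertex $u$ for which $\sigma_m(T_u^\omega)\le r$, and
abbreviate $\sigma_i=\sigma_i(T_u^\omega)$. The parent of $u$ does not satisfy
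the stopping condition, so $\sigma_m>\underline\sigma r$. By \eqref{piece}, the
set $Z_\ba^\omega([u])$ lies in a rectangular box with sides
$2R\sigma_1,\dots,2R\sigma_D$. This box can be covered by at most
\[
(2R+1)^D\prod_{i<m}\frac{\sigma_i}{\sigma_m}
  =(2R+1)^D\,\frac{\Phi^\alpha(T_u^\omega)}{\sigma_m^\alpha}
  \le(2R+1)^D\,\frac{\Phi^\alpha(T_u^\omega)}{(\underline\sigma r)^\alpha}
\]
cubes of side $\sigma_m\le r$. The sum of $\Phi^\alpha(T_u^\omega)$ over all
vertices is finite. Hence $A_\ba^\omega$ is covered by $O(r^{-\alpha})$ cubes of
side $r$.
\end{proof}

\section{Random code trees and pressure}\label{random}

We now recall the probabilistic model of \cite{JJKKSS}.

\begin{definition}
Let $\widetilde\Omega$ consist of the pairs $\tilde\omega=(\omega,N)$, where
$\omega$ is a code tree and $0=N_0<N_1<N_2<\cdots$ are integers, the \emph{neck
levels}, such that for each $n$ the sub code tree $\omega_u$ is the same for all
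$u\in\Sigma_{N_n}^\omega$. The shift is $\Xi(\omega,N)=(\hat\omega,\hat N)$,
where $\hat\omega$ is the common sub code tree at level $N_1$ and
$\hat N_n=N_{n+1}-N_1$. We give $\widetilde\Omega$ the Borel $\sigma$-algebra of
the topology generated by the sets obtained by prescribing, for some $n$, the
numbers $N_1,\dots,N_n$ and the labels of the vertices of length less than
$N_n$.
\end{definition}

Each of the functions $N_n$, $X_n$ and $Y_n$ in this section depends only on
such data and is therefore measurable. Throughout the section, $P$ is an ergodic
$\Xi$-invariant probability measure on $\widetilde\Omega$ with
$\int N_1\,dP<\infty$. Then $N_n=\sum_{j<n}N_1\circ\Xi^j$ is integrable too.

We use Kingman's theorem \cite{K} in the following form: if integrable functions
$X_n$ satisfy $X_{n+m}\le X_n+X_m\circ\Xi^n$ and
$\inf_n\frac1n\int X_n\,dP>-\infty$, then $X_n/n$ converges almost surely to a
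finite constant.

\begin{proposition}\label{pressure}
There is a continuous, strictly decreasing function
$p\colon[0,\infty)\to\R$, called the pressure, such that for $P$-almost all
$\tilde\omega$
\[
\lim_{k\to\infty}\frac{\log S^\omega(k,\alpha)}k=p(\alpha)
  \quad\text{for all }\alpha\ge0.
\]
It has exactly one zero $\alpha_0$.
\end{proposition}

\begin{proof}
Fix $\alpha$ and let $X_n=\log S^\omega(N_n,\alpha)$. Then
$N_n\alpha\log\underline\sigma\le X_n\le N_n\log M$, and \eqref{split} with
$j=N_n$ gives $X_{n+m}\le X_n+X_m\circ\Xi^n$. Kingman's theorem applies to both
$X_n$ and $N_n$, and $N_n\ge n$. Thus, almost surely, $N_{n+1}/N_n\to1$ and
$X_n/N_n$ tends to a constant $p(\alpha)$. By \eqref{split} we also have
$S^\omega(k+1,\alpha)\le MS^\omega(k,\alpha)$, so for $N_n\le k\le N_{n+1}$
\[
X_{n+1}-(N_{n+1}-N_n)\log M\le\log S^\omega(k,\alpha)
  \le X_n+(N_{n+1}-N_n)\log M.
\]
Therefore $\frac1k\log S^\omega(k,\alpha)\to p(\alpha)$ almost surely.

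By \eqref{slope}, all difference quotients of the functions
$\alpha\mapsto\frac1k\log S^\omega(k,\alpha)$ lie in
$[\log\underline\sigma,\log\overline\sigma]$. Convergence for rational $\alpha$
thus implies convergence for all $\alpha$, and the difference quotients of $p$
lie in the same interval. Since $p(0)\ge0$, the remaining claims follow.
\end{proof}

The following proposition is the main step of the paper.

\begin{proposition}\label{key}
If $p(\alpha)>0$, then for $P$-almost all $\tilde\omega$ some sub code tree of
$\omega$ is $\alpha$-dominant.
\end{proposition}

\begin{proof}
For $n\ge0$, define
\[
Y_n(\tilde\omega)=\max_{|u|\le N_n}\log S^{\omega_u}(N_n-|u|,\alpha),
\]
where $u$ ranges over vertices of $\omega$. Then $0\le Y_n\le N_n\log M$, and in
particular $Y_0=0$. Let $n\ge1$. The maximum taken only over the vertices with
$|u|\ge N_1$ is exactly $Y_{n-1}(\Xi\tilde\omega)$. If $|u|<N_1$, then
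\eqref{split}, applied to $\omega_u$ with $j=N_1-|u|$, gives
\[
S^{\omega_u}(N_n-|u|,\alpha)\le M^{N_1}S^{\hat\omega}(\hat N_{n-1},\alpha)
  \le M^{N_1}e^{Y_{n-1}(\Xi\tilde\omega)}.
\]
Hence the differences $\Delta_n=Y_n-Y_{n-1}\circ\Xi$ satisfy
\[
0\le\Delta_n\le N_1\log M.
\]

Let $E$ be the event that $\Delta_n>0$ for infinitely many $n$. Suppose that
$P(E)=0$. Then $\int\Delta_n\,dP\to0$ by dominated convergence, and the
invariance of $P$ yields
\[
\frac1n\int Y_n\,dP=\frac1n\sum_{m=1}^n\int\Delta_m\,dP\longrightarrow0.
\]
On the other hand, $Y_n\ge\log S^\omega(N_n,\alpha)$ and $N_n\ge n$, so
$\liminf_nY_n/n\ge p(\alpha)>0$ almost surely. This contradicts Fatou's lemma.
Thus $P(E)>0$.

Let $\tilde\omega\in E$. Whenever $\Delta_n>0$, the maximum defining $Y_n$ is
attained at one of the finitely many vertices with $|u|<N_1$. So a single vertex
$u$ attains it for infinitely many $n$. For each such $n$, comparing $u$ with
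its descendants shows that $N_n-|u|$ is an $\alpha$-record level of $\omega_u$.
Hence $\omega_u$ is $\alpha$-dominant.

Finally, by ergodicity, almost every $\tilde\omega$ has
$\Xi^j\tilde\omega\in E$ for some $j\ge0$, and every sub code tree of
$\Xi^j\tilde\omega$ is a sub code tree of $\omega$.
\end{proof}

\section{The dimension formula}\label{dimension}

It remains to combine the results of the last two sections.

\begin{theorem}\label{main}
Let $D\in\mathbb N$ and $0<\underline\sigma\le\overline\sigma<\tfrac12$. Let $P$
be an ergodic $\Xi$-invariant probability measure on $\widetilde\Omega$ with
$\int N_1\,dP<\infty$, and let $\alpha_0$ be the zero of the pressure. Then for
$P$-almost all $\tilde\omega=(\omega,N)$,
\[
\dimH(A_\ba^\omega)=\dimp(A_\ba^\omega)=\dimb(A_\ba^\omega)=\min\{\alpha_0,D\}
\]
for $\mathcal L^{D\mathcal A}$-almost all $\ba\in\R^{D\mathcal A}$.
\end{theorem}

\begin{proof}
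Put $d=\min\{\alpha_0,D\}$. Almost every $\tilde\omega$ satisfies the conclusion
of Proposition~\ref{pressure} and, for all rational $\alpha\in(0,d)$, that of
Proposition~\ref{key}. Fix such an $\tilde\omega$.

If $\alpha_0<\alpha\le D$, then $p(\alpha)<0$, so
$\sum_kS^\omega(k,\alpha)<\infty$. Proposition~\ref{bounds}(b), together with
the trivial bound $D$, gives $\udimb(A_\ba^\omega)\le d$ for all $\ba$.

If $\alpha\in(0,d)$ is rational, choose a vertex $u$ such that $\omega_u$ is
$\alpha$-dominant. By \eqref{piece}, $A_\ba^\omega$ contains the image of
$A_\ba^{\omega_u}$ under an invertible affine map. Proposition~\ref{bounds}(a)
therefore gives $\dimH(A_\ba^\omega)\ge\alpha$ for almost all $\ba$.
Consequently $\dimH(A_\ba^\omega)\ge d$ for almost all $\ba$. The packing and
lower box counting dimensions lie between $\dimH$ and $\udimb$, which completes
the proof.
\end{proof}

We close by checking that the main theorem of \cite{JJKKSS} is a special case.

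\begin{remark}
(a) In \cite[Theorem 5.1]{JJKKSS} one has $D=2$,
$0<\underline\sigma\le\overline\sigma<\tfrac12$ and an ergodic $\Xi$-invariant
$P$, and it is assumed that $\sum_lP(N_1\ge c_0l/\log l)<\infty$ for all
$c_0>0$. Taking $c_0=1$ and using $l/\log l\le l$ for $l\ge3$, we get
$\int N_1\,dP=\sum_{l\ge1}P(N_1\ge l)<\infty$. So Theorem~\ref{main} applies.
The other two hypotheses of that theorem, independence across necks and
non-parallelism, are not needed.

(b) For $\alpha>D$ we have defined $\Phi^\alpha$ as in \cite{F88}, while
\cite{JJKKSS,JJWW} use another extension. This does not affect the statement,
since
\[
\min\{\alpha_0,D\}=\max\{\alpha\in[0,D]\mid p(\alpha)\ge0\}
\]
depends only on the pressure on $[0,D]$.
\end{remark}

\end{document}
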